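\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Local stability in a mean-field model of Integrate-and-Fire neurons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Cormier's criterion for the local exponential stability of an invariant probability measure of a McKean--Vlasov equation for spiking neurons. We compare the solution with an explicit killed flow, and we use the conservation of mass to move the neutral root of the resulting Volterra equation into the left half-plane. The proof needs neither the ergodicity of an auxiliary Markov process nor a finite-time stability estimate. It also shows that one of the original hypotheses follows from the others.
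\end{abstract}

\section{Introduction}

The model of this note describes $N$ neurons through their membrane potentials, which take values in $\R_+$. It is specified by a drift $b$, a firing rate $f\geq 0$ and a coupling constant $J\geq 0$. In the absence of spikes, each potential obeys $\dot x=b(x)$. A neuron with potential $x$ fires at rate $f(x)$. It then restarts from $0$, and every other potential is raised by $J/N$. When the initial potentials are independent with law $\nu$ and $N\to\infty$, a tagged neuron is described by the McKean--Vlasov equation
\begin{equation}\label{eq:MKV}
X^\nu_t=X^\nu_0+\int_0^t\big[b(X^\nu_s)+J\,\E f(X^\nu_s)\big]\dd s-\int_0^t\!\!\int_{\R_+}X^\nu_{s-}\mathbf{1}_{\{z\leq f(X^\nu_{s-})\}}\,\Pi(\mathrm{d}s,\mathrm{d}z).
\end{equation}
Here $\Pi$ is a Poisson measure of unit intensity on $\R_+^2$, and $X_0^\nu\sim\nu$ is independent of $\Pi$.

This limit was established in \cite{DGLP,FL}. For weak coupling, the solutions of \eqref{eq:MKV} converge to a unique equilibrium \cite{CTV}. For stronger coupling there can be several equilibria \cite{RT,Cor}, or periodic solutions \cite{CTV2}. The main theorem of Cormier \cite{Cor} applies to any $J$. It states that an invariant probability measure is locally exponentially stable, in the bounded Lipschitz distance, when the zeros of an explicit analytic function $\widehat H-\widehat\Psi$ stay to the left of the imaginary axis.

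The proof in \cite{Cor} adapts a method designed for diffusions in \cite{Cor2}. It is built on the Markov process obtained by freezing the interaction at its equilibrium value. First, non-homogeneous Volterra equations are used to show that \eqref{eq:MKV} is Lipschitz in $\nu$ on bounded time intervals. Second, the frozen process is shown to be exponentially ergodic in the bounded Lipschitz distance, starting from a renewal theorem of \cite{CTV}. Third, the spectral condition is translated into a condition on the linear response of that process. Finally, a sensitivity formula gives an expansion on bounded intervals, from which the estimate for all times is deduced as in \cite{Cor2}. The recent extension to networks with synaptic depression \cite{CLS} follows the same scheme, and we know of no simpler proof in the literature.

Our proof does not use the frozen process. It rests on two observations. The first is that \eqref{eq:MKV} can be compared directly with the frozen flow \emph{killed at its first spike}. This semigroup is explicit, and its decay follows from the chain rule. Duhamel's formula then gives a scalar Volterra equation for the deviation of the firing rate, with a quadratic remainder. However, the characteristic function of this equation is $z(\widehat H-\widehat\Psi)(z)$, and the root $z=0$ prevents its resolvent from decaying. The second observation removes this root. A difference of two probability measures does not see constants, so we may test it against $f-c$ instead of $f$. The unknown is unchanged, but the characteristic function becomes
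\[
(z+c)\big(\widehat H(z)-\widehat\Psi(z)\big).
\]
For $c>0$ the resolvent decays, and the theorem follows from one quadratic inequality, valid on all time intervals with the same constant.

Several ingredients are borrowed. The criterion, the choice of distance and the representation \eqref{eq:Psi-mean} of $\Psi$ are due to Cormier \cite{Cor}, and Lemma~\ref{lem:duhamel} is the analogue of his sensitivity formula for the killed flow. Separating transport and loss from the reset is standard for structured populations, see for instance \cite{MQW}. So is the study of stability through a renewal equation, see \cite{BCDF,CCR,CCT,CTV}. In \cite{CCT}, the zero mass of the perturbation is used to cancel the residue at $z=0$ for the linear elapsed-time equation. Linearizing the conservation of mass to obtain a characteristic equation goes back at least to Gerstner \cite{Ger}. Replacing $f$ by $f-c$ amounts to adding a multiple of this conservation law to the equation for the rate. A term of the same form stabilizes the finite-size population equation studied in \cite{SLS}. Lemma~\ref{lem:resolvent} is an easy case of the classical Paley--Wiener theory of resolvents \cite[Ch.~2]{GLS}. We prove everything we need from these sources.

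\medskip
\noindent\textbf{Main notations.}
The integral of $g$ against a finite signed measure $m$ on $\R_+$ is written $\langle g,m\rangle$. The space $C^j_b$ consists of the $C^j$ functions on $\R_+$ for which $\norm{g}_{C^j}:=\max_{0\leq i\leq j}\norm{g^{(i)}}_\infty$ is finite. On the set $\cP(\R_+)$ of probability measures, the bounded Lipschitz distance is
\begin{equation}\label{eq:BL}
\norm{\nu-\mu}_0=\sup\big\{\langle g,\nu-\mu\rangle:\ g\in C^1_b,\ \norm{g}_{C^1}\leq 1\big\}.
\end{equation}
The usual definition allows every $1$-Lipschitz $g$ with $|g|\leq1$. It gives the same value, because such a $g$ is the uniform limit of the admissible functions $x\mapsto n\int_x^{x+1/n}g$. For functions of time, we write $(v*w)(t)=\int_0^tv(t-s)w(s)\dd s$ and $\widehat v(z)=\int_0^\infty e^{-zt}v(t)\dd t$.

\section{Main results}

We work under the following regularity conditions.

\begin{assumption}\label{ass:reg}
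The rate $f$ is non-negative and belongs to $C^2_b$. The drift $b:\R_+\to\R$ is $C^2$, its derivatives $b'$ and $b''$ are bounded, and $b(0)\geq0$.
\end{assumption}

Equation \eqref{eq:MKV} is then well posed \cite{Cor}. This fact plays no role below, since our estimates hold for any adapted c\`adl\`ag solution with values in $\R_+$.

Fix an invariant probability measure $\nu_\infty$, so that $\Law(X^{\nu_\infty}_t)=\nu_\infty$ for all $t$. Set
\[
\gamma:=\langle f,\nu_\infty\rangle,\qquad \alpha:=J\gamma,
\]
and suppose that $\nu_\infty$ is \emph{non-trivial}, that is, $\alpha>0$. Let $\varphi_t(x)$ be the flow of $\dot x=b(x)+\alpha$. It preserves $\R_+$, because $b(0)+\alpha>0$.

\begin{assumption}\label{ass:flow}
The flow has the two following properties.
\begin{enumerate}
\item $\displaystyle \ul:=\liminf_{t\to\infty}\ \inf_{x\geq0}\ \frac1t\int_0^tf(\varphi_u(x))\dd u>0$.
\item For some constant $M$, we have $|\varphi_t(x)-\varphi_t(y)|\leq M|x-y|$ for all $t,x,y\geq0$.
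\end{enumerate}
\end{assumption}

Note that $\ul\leq\norm{f}_\infty<\infty$. The criterion involves the functions
\begin{align*}
H(t)&:=\exp\Big(-\int_0^tf(\varphi_u(0))\dd u\Big),\\
\Psi(t)&:=\alpha\int_0^\infty\psi(t,u)\dd u,\qquad\text{where}\quad
\psi(t,u):=H(t+u)\,\frac{f(\varphi_{t+u}(0))-f(\varphi_u(0))}{b(\varphi_u(0))+\alpha}.
\end{align*}
The denominator is positive, since it solves the linear equation $y'(u)=b'(\varphi_u(0))\,y(u)$ with $y(0)>0$.

\begin{proposition}\label{prop:decay}
Under Assumptions~\ref{ass:reg} and~\ref{ass:flow}, for every $\kappa\in(0,\ul)$,
\begin{equation}\label{eq:decay}
\sup_{t\geq0}\ e^{\kappa t}\Big(H(t)+\int_0^\infty|\psi(t,u)|\dd u\Big)<\infty .
\end{equation}
In particular, $\widehat H$ and $\widehat\Psi$ are analytic on $\{\Re z>-\ul\}$.
\end{proposition}

We can now state the stability theorem.

\begin{theorem}\label{th:main}
Let $\nu_\infty$ be a non-trivial invariant probability measure of \eqref{eq:MKV} for which Assumptions~\ref{ass:reg} and~\ref{ass:flow} hold. Suppose that, for some $\lambda_0\in(0,\ul]$,
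\begin{equation}\label{eq:spectral}
\widehat H(z)\neq\widehat\Psi(z)\qquad\text{whenever }\Re z>-\lambda_0 .
\end{equation}
Then, for every $\lambda\in(0,\lambda_0)$, there are $C,\epsilon>0$ such that every $\nu\in\cP(\R_+)$ with $\norm{\nu-\nu_\infty}_0<\epsilon$ satisfies
\[
\norm{\Law(X^\nu_t)-\nu_\infty}_0\leq Ce^{-\lambda t}\norm{\nu-\nu_\infty}_0\qquad\text{for all }t\geq0 .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{th:main} contains the main theorem of \cite{Cor}. That theorem makes Assumptions~\ref{ass:reg} and~\ref{ass:flow} and involves a number $\lambda_\alpha\in(0,\lambda_*)$, where $\lambda_*<\ul$ is an ergodicity rate of the frozen process. It assumes the bound \eqref{eq:decay} on $\psi$ for $\kappa=\lambda_\alpha$, together with
\[
-\lambda'_\alpha:=\sup\big\{\Re z:\ \Re z>-\lambda_\alpha,\ \widehat H(z)=\widehat\Psi(z)\big\}<0 .
\]
Its conclusion is the estimate above for some $\lambda\in(0,\lambda'_\alpha)$. To recover it, take $\lambda_0=\min(\lambda_\alpha,\lambda'_\alpha)$. Proposition~\ref{prop:decay} shows that the hypothesis on $\psi$ is automatic, and $\lambda_*$ no longer restricts the rate.
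\end{remark}

\section{Proofs}

\subsection{Notations}

The letter $C$ denotes constants which may depend on $b,f,J,\alpha$ and on the exponents $\kappa,\lambda$, but never on time, on the test function or on $\nu$. From now on, a prime denotes a derivative in $x$. The killed flow is the semigroup
\[
S_tg(x):=g(\varphi_t(x))\,e^{-A_t(x)},\qquad A_t(x):=\int_0^tf(\varphi_u(x))\dd u .
\]
Thus $S_tg(0)=g(\varphi_t(0))H(t)$ and $\partial_tS_t1=-S_tf$. For $g\in C^1_b$, the map $(t,x)\mapsto S_tg(x)$ is $C^1$. Differentiating $S_{t+h}g=S_h(S_tg)$ at $h=0$ gives
\begin{equation}\label{eq:backward}
\partial_tS_tg=(b+\alpha)(S_tg)'-f\,S_tg .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:decay}}

\begin{lemma}\label{lem:S}
For $\kappa\in(0,\ul)$, $j\in\{0,1,2\}$ and $g\in C^j_b$, we have
\[
\norm{S_tg}_{C^j}\leq Ce^{-\kappa t}\norm{g}_{C^j}\qquad\text{for all }t\geq0 .
\]
\end{lemma}

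\begin{proof}
By Assumption~\ref{ass:flow}, the derivative $\varphi_t'=\exp\int_0^tb'(\varphi_u)\dd u$ is at most $M$. Hence $\varphi_t''=\varphi_t'\int_0^tb''(\varphi_u)\varphi_u'\dd u$ satisfies $|\varphi''_t|\leq Ct$. It follows that $|A_t'|\leq Ct$ and $|A_t''|\leq C(t+t^2)$, and the chain rule gives
\[
\norm{S_tg}_{C^j}\leq C(1+t)^2\,\norm{g}_{C^j}\,\sup_{x\geq0}e^{-A_t(x)} .
\]
To conclude, note that $A_t\geq0$ for all $t$, and that $\inf_xA_t(x)\geq\frac12(\kappa+\ul)t$ for large $t$.
\end{proof}

For $g=1$, equation \eqref{eq:backward} reads $(b+\alpha)(S_t1)'=(f-f\circ\varphi_t)\,S_t1$. We evaluate it at $\varphi_u(0)$ and use $H(u)\,S_t1(\varphi_u(0))=H(t+u)$. This gives
\begin{equation}\label{eq:psi}
\psi(t,u)=-H(u)\,(S_t1)'(\varphi_u(0)).
\end{equation}
Lemma~\ref{lem:S} now yields $H(t)=S_t1(0)\leq Ce^{-\kappa t}$ and $|\psi(t,u)|\leq Ce^{-\kappa(t+u)}$, which proves the proposition. \qed

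\subsection{A Duhamel formula}

Given a solution $X=X^\nu$ of \eqref{eq:MKV}, set
\[
\mu_t:=\Law(X_t),\qquad m_t:=\mu_t-\nu_\infty,\qquad \rho_t:=\langle f,m_t\rangle .
\]
Then $\E f(X_t)=\gamma+\rho_t$, and the drift in \eqref{eq:MKV} is $b(X_t)+\alpha+J\rho_t$. As $f$ is bounded, $X$ has finitely many jumps on bounded intervals, and almost surely none at a given time. In particular, $\rho$ is bounded and continuous.

\begin{lemma}\label{lem:duhamel}
For all $g\in C^1_b$ and $t\geq0$,
\begin{align}
\langle g,m_t\rangle&=\langle S_tg,m_0\rangle+\int_0^t\rho_s\Big[S_{t-s}g(0)+J\big\langle (S_{t-s}g)',\mu_s\big\rangle\Big]\dd s,\label{eq:duhamel}\\
\langle g,\nu_\infty\rangle&=\gamma\int_0^\infty g(\varphi_u(0))H(u)\dd u.\label{eq:invariant}
\end{align}
\end{lemma}

\begin{proof}
Let $v(s,x):=S_{t-s}g(x)$. By \eqref{eq:backward}, $\partial_sv+(b+\alpha)\partial_xv=fv$. Applying the chain rule to $v(s,X_s)$ between the jumps, and adding the jumps, we get
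\begin{align*}
g(X_t)-S_tg(X_0)&=\int_0^t\big[f(X_s)v(s,X_s)+J\rho_s\,\partial_xv(s,X_s)\big]\dd s\\
&\quad+\int_0^t\!\!\int_{\R_+}\big[v(s,0)-v(s,X_{s-})\big]\mathbf{1}_{\{z\leq f(X_{s-})\}}\,\Pi(\mathrm{d}s,\mathrm{d}z).
\end{align*}
The functions $f$, $v$ and $\partial_xv$ are bounded, so we may take expectations. The last integral has mean $\E\int_0^tf(X_s)[v(s,0)-v(s,X_s)]\dd s$. The terms $f(X_s)v(s,X_s)$ cancel, which leaves
\[
\langle g,\mu_t\rangle=\langle S_tg,\nu\rangle+\int_0^t\Big[(\gamma+\rho_s)S_{t-s}g(0)+J\rho_s\big\langle(S_{t-s}g)',\mu_s\big\rangle\Big]\dd s .
\]
For the stationary solution $\rho$ vanishes, and this identity becomes
\[
\langle g,\nu_\infty\rangle=\langle S_tg,\nu_\infty\rangle+\gamma\int_0^tS_ug(0)\dd u .
\]
Subtracting the two identities gives \eqref{eq:duhamel}. Letting $t\to\infty$ in the second one gives \eqref{eq:invariant}.
\end{proof}

\subsection{Reformulation of the spectral condition}

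Replacing $\mu_s$ by $\nu_\infty$ in the bracket of \eqref{eq:duhamel} produces the convolution kernel
\[
L_g(t):=S_tg(0)+J\big\langle(S_tg)',\nu_\infty\big\rangle,\qquad g\in C^1_b .
\]
It is linear in $g$ and continuous in $t$. By Lemma~\ref{lem:S}, it is $O(e^{-\kappa t})$ for every $\kappa<\ul$. We shall use the test function and the kernel
\[
\tilde f:=f-\ul,\qquad \ell:=L_{\tilde f}=L_f-\ul\,L_1 .
\]

\begin{lemma}\label{lem:factor}
For $\Re z>-\ul$, we have $1-\widehat\ell(z)=(z+\ul)\big(\widehat H(z)-\widehat\Psi(z)\big)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:invariant} to $g=(S_t1)'$, which is in $C^1_b$ by Lemma~\ref{lem:S}. With \eqref{eq:psi} and $\alpha=J\gamma$, we obtain
\begin{equation}\label{eq:Psi-mean}
\Psi(t)=-J\big\langle(S_t1)',\nu_\infty\big\rangle,\qquad\text{that is,}\qquad L_1=H-\Psi .
\end{equation}
Next, $S_t1=1-\int_0^tS_sf\dd s$, and so $(S_t1)'=-\int_0^t(S_sf)'\dd s$. By Fubini's theorem, $L_1(t)=1-\int_0^tL_f(s)\dd s$. An integration by parts gives $\widehat{L_f}(z)=1-z\widehat{L_1}(z)$, whence $1-\widehat\ell(z)=(z+\ul)\widehat{L_1}(z)$.
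\end{proof}

Condition \eqref{eq:spectral} therefore says exactly that $\widehat\ell\neq1$ on $\{\Re z>-\lambda_0\}$. The classical contour shift turns this into the decay of the resolvent of $\ell$.

\begin{lemma}\label{lem:resolvent}
Assume \eqref{eq:spectral} and let $\kappa\in(0,\lambda_0)$. There is a continuous function $R$ with $|R(t)|\leq Ce^{-\kappa t}$ such that, for continuous $y$, the equation $y=h+\ell*y$ implies $y=h+R*h$.
\end{lemma}

\begin{proof}
Let $B:=\norm{\ell}_\infty$, so that $|\ell^{*n}(t)|\leq B^nt^{n-1}/(n-1)!$. Then $R:=\sum_{n\geq1}\ell^{*n}$ is continuous, $|R(t)|\leq Be^{Bt}$, and iterating $y=h+\ell*y$ gives $y=h+R*h$. Since $R=\ell+\ell*R$, the Laplace transform of $R-\ell$ coincides for $\Re z>B$ with
\[
F:=\frac{\widehat\ell^{\;2}}{1-\widehat\ell}\,,
\]
which is analytic on $\{\Re z>-\lambda_0\}$.

The function $e^{\kappa t}\ell(t)$ is in $L^1\cap L^2$. By the Riemann--Lebesgue lemma, $\widehat\ell(z)\to0$ as $|z|\to\infty$ in the closed half-plane $\{\Re z\geq-\kappa\}$. Having no zero there, $|1-\widehat\ell|$ is bounded away from $0$, and so $|F|\leq C|\widehat\ell|^2$. Consequently, in this half-plane $F$ tends to $0$ at infinity and, by Plancherel's theorem, is integrable on each vertical line. We may thus apply Fourier inversion on the line $\Re z=B+1$, and move the line to $\Re z=-\kappa$ by Cauchy's theorem:
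\[
|R(t)-\ell(t)|=\frac1{2\pi}\Big|\int_\R e^{(-\kappa+i\omega)t}F(-\kappa+i\omega)\dd\omega\Big|\leq Ce^{-\kappa t}.
\]
As $|\ell(t)|\leq Ce^{-\kappa t}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Fix $\kappa\in(\lambda,\lambda_0)$. We use three times the inequality
\begin{equation}\label{eq:conv}
\int_0^te^{-\kappa(t-s)}e^{-\lambda s}\dd s\leq\frac{e^{-\lambda t}}{\kappa-\lambda}.
\end{equation}
Our aim is to bound the continuous function
\[
q(T):=\norm{m_0}_0+\sup_{0\leq t\leq T}e^{\lambda t}|\rho_t| .
\]

\subsubsection*{Control of the law by the firing rate}

Take $\norm{g}_{C^1}\leq1$ in \eqref{eq:duhamel}. Since $\mu_s$ is a probability measure, Lemma~\ref{lem:S} bounds the bracket by $Ce^{-\kappa(t-s)}$. By \eqref{eq:BL} and \eqref{eq:conv}, for $t\leq T$,
\begin{equation}\label{eq:law}
\norm{m_t}_0\leq Ce^{-\kappa t}\norm{m_0}_0+C\int_0^te^{-\kappa(t-s)}|\rho_s|\dd s\leq Ce^{-\lambda t}q(T).
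\end{equation}

\subsubsection*{Control of the firing rate}

The measure $m_t$ has total mass zero, so $\langle\tilde f,m_t\rangle=\rho_t$. Taking $g=\tilde f$ in \eqref{eq:duhamel} and writing $\mu_s=\nu_\infty+m_s$, we obtain
\[
\rho=h+\ell*\rho,\qquad\text{where}\quad h(t):=\langle S_t\tilde f,m_0\rangle+J\int_0^t\rho_s\big\langle(S_{t-s}\tilde f)',m_s\big\rangle\dd s .
\]
Because $\tilde f\in C^2_b$, Lemma~\ref{lem:S} gives $\norm{(S_{t-s}\tilde f)'}_{C^1}\leq Ce^{-\kappa(t-s)}$. For $s\leq t\leq T$, we have $|\rho_s|\leq e^{-\lambda s}q(T)$ and, by \eqref{eq:law}, $\norm{m_s}_0\leq Cq(T)$. The last integrand is therefore bounded by $Ce^{-\kappa(t-s)}e^{-\lambda s}q(T)^2$, and \eqref{eq:conv} yields
\[
|h(t)|\leq Ce^{-\lambda t}\big(\norm{m_0}_0+q(T)^2\big),\qquad t\leq T .
\]
By Lemma~\ref{lem:resolvent} and \eqref{eq:conv}, the function $\rho=h+R*h$ obeys a bound of the same form. Hence there is a constant $K$, independent of $T$ and $\nu$, such that
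\begin{equation}\label{eq:quadratic}
q(T)\leq K\big(\norm{m_0}_0+q(T)^2\big)\qquad\text{for all }T\geq0 .
\end{equation}
We take $K\geq1+\norm{f}_{C^1}$, so that also $q(0)\leq K\norm{m_0}_0$.

\subsubsection*{Conclusion}

Let $\epsilon:=1/(4K^2)$ and $\norm{m_0}_0<\epsilon$. If $q(T)\leq1/(2K)$, then \eqref{eq:quadratic} forces $q(T)\leq2K\norm{m_0}_0$. So the continuous function $q$ never enters the non-empty interval $\big(2K\norm{m_0}_0,\ 1/(2K)\big]$. It starts below this interval, hence $q(T)\leq2K\norm{m_0}_0$ for all $T$. Inserting this bound in \eqref{eq:law} gives
\[
\norm{\Law(X^\nu_t)-\nu_\infty}_0\leq Ce^{-\lambda t}\norm{\nu-\nu_\infty}_0\qquad\text{for all }t\geq0,
\]
and Theorem~\ref{th:main} is proved. \qed

\end{document}
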